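\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Globally Near-Optimal Decentralized Multiaccess in\\ Energy Harvesting Wireless Sensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of energy harvesting sensors with finite batteries reports packets of random utility over a collision channel, and each sensor decides when to transmit from its own observations. Existing methods for this problem either stop at a local optimum within a restricted class of policies or do not scale with the network. This paper shows that the global optimum can be approached to any accuracy in polynomial time. For every $\ep>0$ and every fixed Markov model of the environment, an algorithm is given whose policy attains at least $1-\ep$ times the best long-term network utility over \emph{all} decentralized policies, including asymmetric, time-varying and history-dependent ones. The sensors may all differ in battery capacity, harvesting rates and utility distribution, and the environment need not vary slowly. The number of sensors enters the running time through a polynomial whose degree does not depend on $\ep$. The same guarantee holds for every point of the region of achievable per-sensor utilities. The proof shows that nested frames which mix polling with random access are near-optimal in every network. Conversely, the exact problem is shown to be strongly NP-hard, even for unit batteries and constant utilities, so that a running time polynomial in $1/\ep$ is impossible unless $\mathrm P=\mathrm{NP}$.
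\end{abstract}

\section{Introduction}
A sensor that harvests its own energy can in principle run indefinitely, but its supply is random and its storage is limited \cite{Ulukus}. When many energy harvesting sensors (EHSs) report to a fusion center (FC) over one channel, two scarce resources must be managed together. A transmission spends energy that a more valuable packet may need later, and it may destroy the packet of another EHS. Collecting all battery states and packet utilities at the FC in each slot is too expensive, so these decisions have to be taken locally.

Michelusi and Zorzi \cite{MZ} formulated this problem as the maximization of the long-term utility delivered to the FC. They considered identical EHSs using one common stationary policy in a slowly varying environment, and showed that the symmetric Nash equilibrium of an associated game is a local optimum in that class. The restriction on the policies can be costly. With unlimited energy and unit utilities, $U$ EHSs using a common stationary policy deliver at most $(1-1/U)^{U-1}\to1/e$ per slot, whereas by taking turns they deliver $1$. Taking turns is not the answer either, since it wastes slots on EHSs with no energy or nothing of value to report. Biason, Dey and Zorzi \cite{BDZ} therefore treated asymmetric, time-varying policies through a decentralized Markov decision process with occasional state reports. They found numerically that the optimum is a hybrid of orthogonal and random access, and named its computational cost as the remaining obstacle.

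In this paper we ask whether the best decentralized policy of a large network can be computed efficiently, and we answer the question for the model of \cite{MZ}, extended to heterogeneous EHSs. Theorem~\ref{thm:main} gives a polynomial-time approximation scheme for the optimum over all decentralized policies. It needs neither symmetry, nor stationarity, nor large batteries, nor a slow environment. Theorem~\ref{thm:region} extends the guarantee to each EHS separately, so that fairness can be obtained without imposing symmetry. Theorem~\ref{thm:hard} shows that neither an exact polynomial algorithm nor a fully polynomial scheme exists unless $\mathrm P=\mathrm{NP}$.

The main difficulty is that batteries evolve on time scales which are unbounded and which differ among the EHSs. A policy may synchronize the network on all of these scales at once, so the horizon cannot be truncated. We sort the EHSs into tiers by recharge time, and prove that slower tiers need to know only a histogram of the channel capacity left over by faster ones. The dimension of this histogram depends on $\ep$ alone, which makes dynamic programming over the tiers possible.

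To our knowledge, no approximation scheme was known for this problem. For a version without batteries, Chiariotti and Zanella \cite{CZ} establish non-convexity and compute an equilibrium by iterated best responses. Scheduling by the FC is studied in \cite{BG}. General decentralized Markov decision processes are NEXP-complete over a finite horizon \cite{Bernstein}. Exact methods for independent local dynamics are developed in \cite{Becker}, and \cite{KB} obtains polynomial dependence on the number of agents when the horizon and the number of agent types are fixed. The closest approximation schemes are those for data broadcast \cite{KSY}, recharging bandits \cite{KI} and pinwheel scheduling \cite{KM}. There a central scheduler gives each slot to one job, so private states and collisions do not arise. We borrow from that line of work the separate treatment of frequent and infrequent jobs. We also use the shifting technique \cite{HM}, the reduction to Markov policies \cite{DS}, multiplicative weights \cite{Young}, and the hardness of finding disjoint residue classes \cite{Mok,KS}.

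Sec.~\ref{sec:model} describes the model and Sec.~\ref{sec:problem} the optimization problem. Sec.~\ref{sec:plans} develops the approximation scheme. Sec.~\ref{sec:more} treats fairness and hardness, and Sec.~\ref{sec:concl} concludes. The longer proofs are in the Appendices.

\section{System model}\label{sec:model}
There are $U$ EHSs, and time is divided into slots $k=0,1,\dots$. Table~\ref{tab} lists the main symbols.

\begin{table}[t]
\caption{Main Parameters}\label{tab}
\centering
\begin{tabular}{|c|l|c|l|}\hline
$B_u$ & Battery capacity & $\beta_u$ & Average harvesting rate\\\hline
$\tau_u$ & Recharge time $B_u/\beta_u$ & $g_u(x)$ & Expected utility sent with threshold $x$\\\hline
$G_u(n,t)$ & $n\,g_u(t/n)$ & $R^*$ & Optimal network utility\\\hline
$T_m$, $d$ & Frame and cell length in tier $m$ & $\lambda=(c,r)$ & Slot label (capacity, remainder)\\\hline
\end{tabular}
\end{table}

\subsection{Data acquisition model}
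In slot $k$, EHS $u$ observes a packet of utility $V_{u,k}\ge0$, which is lost unless it is sent at once. If the utility is observed in noise or the link is subject to fading, $V_{u,k}$ is the conditional expected utility of a collision-free transmission, as in \cite{MZ}. Utilities are i.i.d.\ over time, independent across EHSs, and independent of the harvesting.

Write $V_{u,k}=v_u(X_{u,k})$, with $X_{u,k}$ uniform on $[0,1]$ and $v_u$ non-increasing. To use the \emph{threshold} $x$ is to transmit if and only if $X_{u,k}\le x$. Let
\[
g_u(x)=\int_0^{\min\{x,1\}}v_u(z)\,dz,\qquad \phi_u(x)=\frac{g_u(x)}x,\qquad G_u(n,t)=n\,g_u(t/n),
\]
with $G_u(0,t)=0$. Then $g_u$ is concave and $\phi_u$ is non-increasing. The function $G_u$ is concave, positively homogeneous and non-decreasing in both arguments. Hence, for a random set of slots $\mathcal K$ and random thresholds $x_k$,
\begin{equation}\label{jensen}
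\E\sum_{k\in\mathcal K}g_u(x_k)\le G_u\Big(\E|\mathcal K|,\ \E\sum_{k\in\mathcal K}x_k\Big).
\end{equation}

\subsection{Channel model}
Let $Q_{u,k}\in\{0,1\}$ indicate a transmission by EHS $u$. A packet is delivered if and only if it is the only one sent in its slot. As in \cite{MZ}, there is no feedback.

\subsection{Battery dynamics}
A transmission costs one energy quantum. The \emph{charge} $E_{u,k}\in\{0,\dots,B_u\}$, where $B_u\ge1$, starts at zero and obeys
\[
E_{u,k+1}=\min\{E_{u,k}-Q_{u,k}+A_{u,k},\,B_u\},\qquad Q_{u,k}\le E_{u,k}.
\]

\subsection{Energy harvesting process}
All EHSs observe the current state $S_k$ of the \emph{scenario}, a finite irreducible Markov chain with rational transition matrix $p_S$ and stationary law $\pi$. Given the scenario path, the harvests $A_{u,k}$ are independent Bernoulli variables with means $\beta_u(S_k)$. Put
\[
\beta_u=\sum_s\pi(s)\beta_u(s)>0,\qquad \tau_u=B_u/\beta_u,\qquad \tau_{\max}=\max_u\tau_u .
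\]
The matrix $p_S$ is arbitrary but fixed, and constants in $O(\cdot)$ may depend on it. The \emph{input} consists of the integers $B_u$, the rationals $\beta_u(s)$ and finitely supported rational utility distributions, all written in binary.

\section{Policy Definition and Optimization Problem}\label{sec:problem}
\begin{definition}
In a \emph{decentralized policy}, $Q_{u,k}$ is a function of $k$, of $S_0,\dots,S_k$, of the past harvests and the past and current packets of EHS $u$, of private random numbers, and of a random sequence $W$ that is shared in advance and is independent of the system.
\end{definition}

We call $W$ and the scenario path the \emph{public data}, denoted by $\omega$. Given $\omega$, the EHSs are independent. Let $p_{u,k}=\E[Q_{u,k}|\omega]$ and $w_{u,k}=\E[V_{u,k}Q_{u,k}|\omega]\le g_u(p_{u,k})$. Both depend on the scenario only through $S_0,\dots,S_k$. The utility of EHS $u$ over $K$ slots is
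\[
R_u(K)=\frac1K\sum_{k<K}\E\Big[w_{u,k}\prod_{i\ne u}(1-p_{i,k})\Big].
\]
We measure a given policy by $R_u=\liminf_KR_u(K)$, and compare it with
\[
R^*=\sup\ \limsup_{K\to\infty}\sum_uR_u(K),
\]
where the supremum is over all decentralized policies.

We use two elementary facts. First, an EHS may ignore a harvest, or cancel a transmission while pretending to have spent the quantum. Its true charge is then never below the pretended one. In particular, it may \emph{thin} its transmissions, multiplying $p_{u,k}$ and $w_{u,k}$ by any factor in $[0,1]$ determined by the public past. Second, on every interval of slots $\mathcal K$,
\begin{equation}\label{energy}
\sum_{k\in\mathcal K}p_{u,k}\le B_u+\sum_{k\in\mathcal K}\beta_u(S_k)\le B_u+O(\beta_u|\mathcal K|).
\end{equation}
The next bound converts additive errors into relative ones.

\begin{propos}\label{prop:yard}
If $A\ge1$, $0\le x_u\le A\beta_u$ and $\sum_ux_u\le A$, then $\sum_ug_u(x_u)=O(A)R^*$.
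\end{propos}
\begin{IEEEproof}
Choose $n_0$ such that, from any state, the scenario visits any given state within $n_0$ slots with probability at least $1/2$. Let EHS $u$ attempt to transmit with threshold $x_u/(4n_0A)$ in every slot. Consider the $n_0\lceil1/\beta_u\rceil$ slots preceding a given slot. Some state has $\beta_u(s)\ge\beta_u$, so these slots contain a harvest with probability at least $1-e^{-1/2}>1/3$. Independently, they contain no attempt of $u$ with probability at least $1/2$. Independently again, no other EHS attempts in the given slot with probability at least $3/4$. By concavity, $R^*\ge\sum_ug_u(x_u)/(32n_0A)$.
\end{IEEEproof}

Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ with the following property. For every $p_S$ and $\ep>0$ there are a constant $C$ and a deterministic algorithm which, on an input of length $n$, runs in time
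\[
C\,(2+\log\tau_{\max})^{C}\,n^{c_0}
\]
and returns a decentralized policy, together with numbers $\hat R_u\le R_u$, such that $\sum_u\hat R_u\ge(1-\ep)R^*$.
\end{thm}

Since $\log\tau_{\max}=O(n)$, the running time is polynomial for fixed $\ep$.

\begin{remark}
The sequence $W$ does not increase $R^*$. For any horizon, some value of $W$ does at least as well as the average, and the resulting finite policy can be repeated after waiting for the initial scenario state to recur. Finite supports serve only to represent the input. By Prop.~\ref{prop:yard}, quantizing $V_{u,k}$ with mean absolute error $\ep\beta_ug_u(1)/U$ changes the network utility of any policy by $O(\ep)R^*$.
\end{remark}

\section{Optimization and Analysis of Nested Frame Policies}\label{sec:plans}
We define finite objects called \emph{plans}, each of which has a \emph{value}. Theorem~\ref{thm:ach} shows that a plan can be executed with almost its value. Theorem~\ref{thm:conv} shows that some plan has value almost $R^*$. Algorithm~\ref{alg:dp} then optimizes over plans.

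\subsection{Tiers, labels and bookings}
Let $1/\ep\ge16$ be a power of two, and set
\[
\sigma=\ep^4,\qquad\delta=\ep^5,\qquad L=3/\ep,\qquad B_0=\ep^{-3}.
\]
Let $N$ be a large power of two. Constants in $O_\ep(\cdot)$ depend on $\ep$ and $p_S$ only, and $o(1)$ stands for $O_\ep(N^{-1/2})$. We fix $N$, as a function of $\ep$ and $p_S$, so large that the finitely many $o(1)$ terms below are at most $\ep$ and all inequalities requiring large $N$ hold.

Given a \emph{shift} $\iota\in\{2/\ep+1,\dots,3/\ep\}$, let $T_m=N^{\iota+m/\ep}$, and let $M\ge1$ be minimal with $T_M\ge N\tau_{\max}$. EHS $u$ belongs to
\[
\text{tier }0\ \text{ if }\ \tau_u\le T_0/N,\qquad\text{tier }m\ge1\ \text{ if }\ N^4T_{m-1}\le\tau_u\le T_m/N .
\]
EHSs without a tier stay silent. A \emph{frame} of tier $m$ has $T_m$ slots. For $m\ge1$ it consists of $I=N^{1/\ep-1}$ \emph{cells} of $d=NT_{m-1}$ slots each. An EHS of tier $m\ge1$ is \emph{small} if $B_u\le B_0$, and \emph{large} otherwise. In both cases $\beta_ud\le B_uN^{-3}$.

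An EHS uses a slot in one of two ways. In a \emph{poll} of size $\ell\ge\sigma$, it transmits with probability at most $1-e^{-\ell}$. In a \emph{scan} of size $x\le\sigma$, it transmits with probability at most $x$, as in random access. If the sizes in a slot add up to at most $c$, a poll succeeds with probability about $e^{\ell-c}$ or more, and a scan with probability about $e^{-c}$ or more. Accordingly, a slot carries a \emph{label} from
\[
\Lambda=\{(c,r)\in(\delta\mathbb Z)^2:\ 0\le r\le c\le L\},
\]
where $c$ is its capacity and $r$ is the part not yet allocated. A \emph{histogram} is a probability vector on $\Lambda$. Put $\vartheta=\ep/|\Lambda|$.

\begin{definition}\label{def:book}
A \emph{booking} on a histogram $h$ specifies, for each $\lambda=(c,r)$, numbers $f(\lambda,\ell)\ge0$ for $\ell\in\delta\mathbb Z\cap[\sigma,r]$, and a number $y(\lambda)\ge0$ which vanishes if $r<\sigma$. They must satisfy
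\[
f(\lambda,0)\triangleq h(\lambda)-\sum_{\ell\ge\sigma}f(\lambda,\ell)\ \ge\ y(\lambda)/\sigma .
\]
Its \emph{output} is obtained from $h$ by moving mass $f(\lambda,\ell)$ from $(c,r)$ to $(c,r-\ell)$, and mass $y(\lambda)/\sigma$ from $(c,r)$ to $(c,r-\sigma)$.
\end{definition}

Thus polls are charged exactly, while scans are charged a full step $\sigma$ in a fraction of the slots. The latter charge is correct on average, so its error does not grow with the number of EHSs.

\subsection{Strategies and plans}
A superscript $i\in\{1,\dots,I\}$ denotes the cell.

\begin{definition}\label{def:large}
Let a large EHS $u$ have its own booking in each cell. A \emph{strategy} consists of rates $0\le a^i(\lambda,\ell)\le(1-e^{-\ell})f^i(\lambda,\ell)$ for $\ell\ge\sigma$, and $0\le a^i(\lambda,0)\le y^i(\lambda)$. The totals $a^i=\sum_{\lambda,\ell}a^i(\lambda,\ell)$ must vanish for $i\le\ep I$, and must satisfy
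\begin{equation}\label{fluid}
d\sum_{i\in\mathcal I}a^i\le B_u+\beta_ud|\mathcal I|
\end{equation}
on every interval of cells $\mathcal I$. The value of the strategy is $\frac1I\sum_{i,\lambda,\ell}e^{\ell-c}\,G_u\big(f^i(\lambda,\ell),a^i(\lambda,\ell)\big)$.
\end{definition}

Small EHSs share bookings. Each cell has $J=2IL/(\sigma\ep\vartheta)+1$ shared bookings $(f^i_j,y^i_j)$ on histograms $h^i_j$. We call $j$ the \emph{stage}.

\begin{definition}\label{def:small}
A \emph{strategy} of a small EHS $u$ first draws a random \emph{pattern}. This consists of a stage $j$ and, for each cell, either the instruction to scan or a poll type $(c,\ell)\in\Lambda$ with $\ell\ge\sigma$. The strategy then controls the following process, from charge zero, with arbitrary memory and randomization. No transmission is allowed at charge zero.
\begin{itemize}
\item In a poll cell it chooses a threshold $x$, transmits with probability $x$, and earns $e^{\ell-c}g_u(x)$. We require $\E[x\,|\,\text{pattern}]\le1-e^{-\ell}$.
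\item In a scan cell it chooses $q(\lambda)\ge0$ with $\sum_\lambda q(\lambda)\le\ep$. It transmits at most once, under label $\lambda$ with probability $q(\lambda)$, and earns $\sum_\lambda e^{-c}G_u(dh^i_j(\lambda),q(\lambda))$.
\item A transmission lowers the charge by one. In a cell without a transmission, a quantum arrives with probability $\hat\beta_u=(1-1/N)\beta_ud$, and the charge is capped at $B_u$.
\end{itemize}
The value is the expected total earning divided by $T_m$. The strategies of a tier are \emph{covered} if, for all $i,j,c,\ell,\lambda$,
\begin{equation}\label{cover}
\begin{aligned}
\sum_u\PP(u\text{ has stage }j\text{ and a poll }(c,\ell)\text{ in cell }i)&\le d\sum_rf^i_j((c,r),\ell),\\
\sum_u\PP(u\text{ has stage }j\text{ and transmits under }\lambda\text{ in scan cell }i)&\le d\,y^i_j(\lambda).
\end{aligned}
\end{equation}
\end{definition}

Let $\zeta=\ep/((J+2)M)$ and $\Gamma=\lceil4/(\zeta\vartheta)\rceil$. A \emph{checkpoint} is a histogram whose entries are multiples of $1/\Gamma$ and at least $\vartheta/2$.

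\begin{definition}\label{def:plan}
A \emph{plan of tier} $0$ has an initial scenario state. For each slot of the frame and each scenario history up to that slot, it specifies a label $(c,r)$ and sizes $\ell_u\ge0$ for the EHSs of tier $0$, with $\sum_u\ell_u\le c-r+\delta$. It also gives each of these EHSs a policy, starting from charge zero, with $p_{u,k}\le1-e^{-\ell_u}$. Its histogram is the expected frequency of the labels. Its value is $\frac1{T_0}\E\sum_{k,u}e^{\ell_u-c}w_{u,k}$.

A \emph{plan of tier} $m\ge1$ specifies, for each cell $i$, checkpoints $h^i_1,\dots,h^i_{J+2}$ and the following objects, where distances are in the $1$-norm:
\begin{enumerate}
\item a mixture of plans of tier $m-1$, whose mean histogram is within $\zeta$ of $h^i_1$;
\item for $j\le J$, a shared booking on $h^i_j$ whose output is within $\zeta$ of $h^i_{j+1}$;
\item one booking for each large EHS, the first on $h^i_{J+1}$ and each later one on the output of its predecessor. All histograms in this sequence are at least $\vartheta/2$, and the last is within $\zeta$ of $h^i_{J+2}$.
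\end{enumerate}
It also specifies strategies for the EHSs of tier $m$, those of the small ones being covered. Its histogram is $\frac1I\sum_ih^i_{J+2}$. Its value is the sum of the values of these strategies and of the mean value of the mixtures, averaged over the cells.

A plan is \emph{tight} if all plans of tier $0$ occurring in it satisfy $\sum_u\ell_u\le c-r$.
\end{definition}

The value of a plan is a sum of \emph{shares}, one for each EHS.

\subsection{Execution of a plan}
Waiting never harms a battery. Any conflict in a plan can therefore be resolved by inserting extra slots, provided that this happens rarely. We call the slots of the plan \emph{nominal}. In the following algorithm, all plans, patterns and labels are drawn using $W$, so every EHS can compute all requests and the resulting timetable.

\begin{algo}[Execution of a plan of tier $M$]\label{alg:run}\rm\mbox{}

1) \textbf{Frames}: Repeat the plan forever. To run a plan of tier $m\ge1$, draw independent patterns for its small EHSs, and fill each cell with $N$ plans drawn independently from its mixture. To run a plan of tier $0$, wait for its initial scenario state, and take $T_0$ consecutive slots from then on as nominal.

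2) \textbf{Labels}: In each nominal slot, pass the label given by the plan of tier $0$ through the checkpoints and bookings of the current cells of tiers $1,\dots,M$. A booking that receives $\lambda$ opens a \emph{vacancy} $(c,\ell)$ and lowers $r$ by $\ell$ with probability $f(\lambda,\ell)/h(\lambda)$, for $\ell\ge\sigma$. It lowers $r$ by $\sigma$ without a vacancy with probability $y(\lambda)/(\sigma h(\lambda))$. At a checkpoint, transform the label by a maximal coupling of the incoming histogram with the checkpoint. A change of label there is called a \emph{relabeling}. The first $\lfloor dh(\lambda)\rfloor$ slots of a cell that reach a booking with label $\lambda$ are \emph{eligible} for that booking.

3) \textbf{Requests}:
\begin{itemize}
\item An EHS of tier $0$ requests each nominal slot with size $\ell_u$ and follows its policy.
\item A large EHS requests the eligible slots of its booking. Let $\ell$ be the size of the vacancy opened by that booking, or $0$ if there is none. If the EHS has energy, it uses the threshold $x=e^{-3\ep}a(\lambda,\ell)/f(\lambda,\ell)$. The request has size $\ell$ if $\ell>0$, and size $x$ otherwise.
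\item Small EHSs in a poll cell take, in index order, the vacancies of their type opened by their stage. Those left over receive one extra slot each at the end of the cell.
\item A small EHS in a scan cell requests the eligible slots of its stage, with size $\E[q(\lambda)|\text{pattern}]/(dh(\lambda))$. Until it transmits, it uses the threshold $q(\lambda)/(\rho\,dh(\lambda))$. Here $\rho$ is the probability, given $q$ and the slots served so far, that it has not yet transmitted in the cell.
\end{itemize}

4) \textbf{Packing}: Cut the requests for a nominal slot into \emph{segments} at the relabelings. Pack each segment by next-fit into bins of capacity $c+2\ep$, taking the requests of tier $0$ first, as a single item. The first bin uses the nominal slot. Each further bin uses an extra slot at the end of the current frame of tier $0$.

5) \textbf{Recharge}: Extend each frame of tier $0$ with idle slots until each state $s$ has occurred in it at least $\lceil\pi(s)T_0\rceil$ times.
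\end{algo}

\begin{thm}\label{thm:ach}
Under Algorithm~\ref{alg:run}, from any initial scenario state, each $R_u$ is at least $1-O(\ep)$ times the share of EHS $u$ in the plan.
\end{thm}
\begin{IEEEproof}
See Appendix~A.
\end{IEEEproof}

\begin{thm}\label{thm:conv}
For some shift $\iota$, there is a tight plan of tier $M$ with value at least $(1-O(\ep))R^*$.
\end{thm}
\begin{IEEEproof}
See Appendices~B and~C.
\end{IEEEproof}

\subsection{Optimization over plans}
\begin{algo}[Dynamic programming over the tiers]\label{alg:dp}\rm\mbox{}

1) \textbf{Initialization}: For each initial state and each assignment of labels to scenario histories, optimize the sizes and policies of tier $0$ as in Appendix~D. Let $\mathcal P_0$ be the list of resulting plans.

2) \textbf{Recursion}: For $m=1,\dots,M$ and each choice of the $I(J+2)$ checkpoints, find by linear programming the best plan of tier $m$ whose mixtures are supported on $\mathcal P_{m-1}$, if there is one. Let $\mathcal P_m$ be the list of these plans.

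3) \textbf{Termination}: Carry out steps 1) and 2) for each shift, and return the best plan of the top tier.
\end{algo}

\begin{propos}\label{prop:dp}
Algorithm~\ref{alg:dp} runs within the time bound of Theorem~\ref{thm:main}. The value of its plan is at least $(1-\ep)^2$ times that of any tight plan of tier $M$.
\end{propos}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:ach} and~\ref{thm:conv} and Prop.~\ref{prop:dp}, after dividing $\ep$ by a constant. The numbers $\hat R_u$ are the lower bounds of Theorem~\ref{thm:ach}.

\begin{remark}
The FC can run Algorithm~\ref{alg:dp} once and broadcast the lists. No later communication is needed. The frames may be exponentially long in the input length, but the lists have polynomial size. The constant $C$ is extremely large, so Theorem~\ref{thm:main} classifies the complexity of the problem and is not meant as a practical protocol.
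\end{remark}

\section{Fairness and Hardness}\label{sec:more}
Maximizing the sum may starve some EHSs. The scheme extends to the whole region of achievable utility vectors.

\begin{thm}\label{thm:region}
Let the input also contain rationals $r_u>0$ such that some decentralized policy has $R_u\ge r_u$ for all $u$. A policy with $R_u\ge(1-\ep)r_u$ for all $u$ can be computed within a time bound of the form given in Theorem~\ref{thm:main}.
\end{thm}
\begin{IEEEproof}
We use the covering method of \cite{Young}. Put $Z=\ep^{-2}(1+\ln U)$, start from $z_u=0$, and call $u$ active while $z_u<Z$. In each round, let $y_u=e^{-\ep z_u}$ for active $u$, and $y_u=0$ otherwise. Apply Theorem~\ref{thm:main} with the utilities multiplied by $y_u/r_u$, rounded to relative accuracy $\ep$. This gives a policy with $R_u\ge\rho_ur_u$, where $\sum_uy_u\rho_u\ge(1-O(\ep))\sum_uy_u$. Give it the weight $t=1/\max_{u\text{ active}}\rho_u$, and add $t\rho_u$ to each active $z_u$.

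Some active $z_u$ grows by one in each round, so there are at most $U(Z+1)$ rounds. A round multiplies $\sum_uy_u$ by at most $\exp(-(1-O(\ep))\ep t)$. This sum starts at $U$ and is at least $e^{-\ep Z}$ before the last round, in which $t\le1+O(\ep)$. The weights therefore total at most $(1+O(\ep))Z$. Time-share the policies in proportion to their weights, over cycles of slowly growing length. Then $R_u\ge(1-O(\ep))r_u$, and it remains to rescale $\ep$.
\end{IEEEproof}

\begin{thm}\label{thm:hard}
Computing $R^*$ is strongly NP-hard, even with one scenario state, unit batteries and deterministic utilities. Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $R^*$ within a factor $1-\ep$ in time polynomial in the input length and $1/\ep$.
\end{thm}
\begin{IEEEproof}
See Appendix~E.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
For any fixed scenario chain, optimal decentralized access by heterogeneous EHSs to a collision channel admits a polynomial-time approximation scheme, for the network utility and for the whole utility region. In general it admits no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$. Nested frames that mix polls and scans are near-optimal in every network. Our results do not cover channel feedback, or a scenario chain that grows with the input. These cases remain open, as does the design of a scheme with practical constants.

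\section*{Appendix A: Proof of Theorem~\ref{thm:ach}}
By the strong Markov property, the scenario segments in the nominal slots of different frames of tier $0$ are independent, given their plans. Hence the label sequences that reach a booking during the $N$ subframes of a cell are i.i.d. They are independent of the patterns, and of the random choices of this and later bookings. By induction along the bookings, the law of the arriving label, averaged over the cell, is the histogram $h$ of the booking.

The number $n_\lambda$ of slots of the cell arriving with label $\lambda$ is thus a sum of $N$ i.i.d.\ terms in $[0,T_{m-1}]$, with $\E n_\lambda=dh(\lambda)\ge NT_{m-1}\vartheta/2$. Therefore
\begin{equation}\label{count}
\sqrt{\operatorname{Var}n_\lambda}=o(1)\,dh(\lambda),\qquad \E\min\{n_\lambda,\lfloor dh(\lambda)\rfloor\}\ge(1-o(1))\,dh(\lambda).
\end{equation}
In each frame of tier $0$, call a harvest \emph{counted} if it occurs at one of the first $\lceil\pi(s)T_0\rceil$ visits to a state $s$. By step 5), the numbers of counted harvests of EHS $u$ in these frames are i.i.d., are independent of the public data, and have mean at least $\beta_uT_0$.

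\emph{1) Extra slots due to packing.} The average number of relabelings per nominal slot is at most $(J+2)M\zeta=\ep$. Condition on the start of a segment. Within it, $r$ decreases by at most $L$. The total size of its scans exceeds the amount charged for them by at most $Y=Y_1+Y_2+Y_3$, where, treating all slots as eligible:
\begin{itemize}
\item $Y_1$ is the sum over the bookings of $y(\lambda)/h(\lambda)$, minus the amount charged for scans;
\item $Y_2$ is the sum of the scan sizes of large EHSs, each minus its conditional mean given the arriving label;
\item $Y_3$ is the sum of the scan sizes of small EHSs, each minus its conditional mean given all labels.
\end{itemize}
Indeed, the conditional means at a booking total at most $y(\lambda)/h(\lambda)$, by Definition~\ref{def:large} and (\ref{cover}). Each $Y_i$ is a sum of orthogonal terms, obtained by centering variables in $[0,\sigma]$ whose means total at most $L$. So $\E Y_i^2\le\sigma L$, and $\E Y^2\le27\ep^3$.

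The requests of the segment total at most $c+\delta+Y$. If $Y\le\ep$, one bin suffices. Otherwise next-fit needs at most $1+2(c+\delta+Y)/(c+2\ep)\le1+2Y^2/\ep^2$ bins. Hence a nominal slot uses $1+O(\ep)$ slots on average.

\emph{2) Other extra slots.} Fix a cell, a stage and a poll type, and let $\mu\le d$ be the expected number of vacancies. Given the arriving labels, this number has variance at most $d$. By (\ref{count}), its conditional mean has standard deviation $o(1)\mu$. The demand is a sum of independent indicators, with mean at most $\mu$ by (\ref{cover}). So the expected number of EHSs left over is at most $o(1)\mu+2\sqrt d$.

A nominal slot has at most $(1+\ep)L/\sigma$ vacancies on average, over all tiers together. The cost per nominal slot is therefore at most
\[
o(1)+\sum_{m\ge1}2J|\Lambda|\,(NT_{m-1})^{-1/2}=o(1),
\]
because $J=O_\ep(N^{1/\ep-1})$ and $T_0\ge N^{2/\ep}$. Waiting in steps 1) and 5) takes $O(\sqrt{T_0})$ expected slots per frame of tier $0$, since visit counts have mean square deviation $O(T_0)$ and expected hitting times are $O(1)$.

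A frame of tier $M$ thus lasts $(1+O(\ep))T_M$ slots in expectation, with bounded second moment, whatever the past. By the law of large numbers, it remains to bound the utility per nominal slot.

\emph{3) Collisions.} Given the public data, the EHSs are independent. A scan of size $x\le\sigma$ is silent with probability at least $1-x\ge e^{-(1+\sigma)x}$. Any other request of size $\ell$ is silent with probability at least $e^{-\ell}$. So a transmission succeeds with probability at least
\[
e^{-(1+\sigma)(c+2\ep-\ell)}\ge(1-O(\ep))e^{\ell-c},
\]
where $\ell=0$ for scans. This proves the claim for tier $0$.

\emph{4) Small EHSs.} In a scan cell, the EHS transmits in each eligible slot with probability exactly $q(\lambda)/(dh(\lambda))$, and these events are disjoint. If it has not transmitted by the end of the cell, it pretends to have done so under $\lambda$ with the probability that brings the total to $q(\lambda)$. The cell contains a counted harvest with probability at least $1-e^{-\beta_ud}\ge\hat\beta_u$, which the EHS thins to $\hat\beta_u$.

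Its pretended charge then follows Definition~\ref{def:small} exactly, and depends on the public data only through its own pattern. In particular its requests have the stated sizes. Since $\rho\ge1-\ep$, each eligible slot carries expected utility at least $(1-\ep)g_u(q(\lambda)/(dh(\lambda)))$. Every poll is served. The claim follows from (\ref{count}) and part 3).

\emph{5) Large EHSs.} Each frame begins with $\ep T_m\ge\tau_u$ silent slots, so (\ref{fluid}) also holds on intervals spanning several frames. We may assume that the battery starts full, since this affects at most $B_u$ transmissions. Condition on the plans drawn and on the labels reaching the booking of $u$. Its attempts to transmit are then independent across slots, and their probabilities in cell $i$ total at most $e^{-3\ep}da^i$.

Fix a request. Let $Z_j$ be the number of other attempts in the current frame of tier $0$ and the $j$ preceding ones, minus the counted harvests in the $j'=\max\{j-1,0\}$ frames strictly between the first and the last. If the battery is empty at the request, going back to the last time it was full shows that $Z_j\ge B_u$ for some $j\ge0$. By (\ref{fluid}) and $4\beta_ud\le\ep B_u$, the attempts in $Z_j$ have mean at most $e^{-3\ep}[(1+\ep)B_u+\beta_uj'T_0]$. Consequently,
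\[
\ln\E e^{\ep Z_j}\le(e^\ep-1)e^{-3\ep}[(1+\ep)B_u+\beta_uj'T_0]-(1-e^{-\ep})\beta_uj'T_0\le\ep e^{-\ep}B_u .
\]
The increments of $Z_j$ are independent. The maximal inequality for the martingale $e^{\ep Z_j}/\E e^{\ep Z_j}$ gives
\[
\PP\big(\sup\nolimits_jZ_j\ge B_u\big)\le e^{-\ep^2B_u/2}\le\ep .
\]
This event is independent of the vacancy and of the packet in the requested slot. An eligible slot therefore yields at least $(1-O(\ep))\sum_\ell e^{\ell-c}G_u(f(\lambda,\ell),a(\lambda,\ell))/h(\lambda)$, and (\ref{count}) completes the proof.\hfill$\blacksquare$

\section*{Appendix B: Proof of Theorem~\ref{thm:conv}}
Assume $R^*>0$, and let $T^*$ be the largest $T_M$ over all shifts. Take a policy and an arbitrarily large multiple $K$ of $T^*$ with $\sum_uR_u(K)\ge(1-\ep)R^*$. Silence the policy from slot $K$ on. We construct a random tight plan of expected value $(1-O(\ep))R^*$.

\emph{1) Normalization.} If $\sum_up_{u,k}>2$, thin all EHSs by a common factor so that the sum becomes $2$. No EHS loses utility, because $t\prod_{i\ne u}(1-tp_{i,k})$ is non-increasing in $t$ as long as $t\sum_{i\ne u}p_{i,k}\ge1$. Next, thin all EHSs by $1-\ep$, and write $\ell_{u,k}=-\ln(1-p_{u,k})\le p_{u,k}/\ep$.

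Call $(u,k)$ a scan if $p_{u,k}\le\sigma$, and a poll otherwise. Thin each poll so that $\ell_{u,k}$ is rounded down to a multiple of $\delta$. This retains a fraction at least $1-\delta/\sigma=1-\ep$, and leaves $\ell_{u,k}\ge\sigma$ and $p_{u,k}\ge\sigma/2$. With $\lceil\cdot\rceil_\delta$ denoting rounding up to a multiple of $\delta$, define
\[
c_k=\Big\lceil\sum_u\ell_{u,k}\Big\rceil_\delta+2\ep\le L,\qquad
\theta_{u,k}=\begin{cases}e^{\ell_{u,k}-c_k}&\text{for a poll,}\\ e^{-c_k}&\text{for a scan.}\end{cases}
\]
We call $\theta_{u,k}w_{u,k}$ the \emph{credit} of $(u,k)$. Since $\theta_{u,k}\ge(1-O(\ep))\prod_{i\ne u}(1-p_{i,k})$, the mean total credit per slot is at least $(1-O(\ep))R^*$.

Let $P_u=\frac1K\sum_k\E p_{u,k}$. For large $K$ we have $P_u\le2\beta_u$ by (\ref{energy}), and $\sum_uP_u\le2$. By Prop.~\ref{prop:yard},
\begin{equation}\label{yard}
\sum_ug_u(P_u)=O(R^*).
\end{equation}

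\emph{2) Random shifts.} Choose $\iota$ uniformly. An EHS has no tier only if $T_m/N<\tau_u<N^4T_m$ for some $m$. This happens for at most five shifts, so such EHSs carry an expected fraction at most $5\ep$ of the credit. We ignore them.

Choose $k_0$ uniformly in $\{0,\dots,T^*-1\}$, and cut $[k_0,k_0+K)$ into frames of every tier. The credit before $k_0$ is negligible for large $K$. Cut each frame of tier $m\ge1$ into \emph{blocks} of $N$ cells, that is, of $D=N^2T_{m-1}$ slots. For a small EHS $u$, also cut its frames into \emph{epochs}, whose length $T^{(u)}$ is the power of two with
\[
4B_0/\ep\le\beta_uT^{(u)}<8B_0/\ep .
\]
Then $D\le\ep T^{(u)}$ and $T^{(u)}\le T_m$. The \emph{warm-up} is the first $\ep$-fraction of each epoch for a small EHS, and of each frame of its tier for any other EHS. Since $k_0$ is uniform, warm-ups carry an expected fraction $\ep$ of the credit. We ignore this credit too.

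\emph{3) Labels and bookings.} Fix $\omega$. Give slot $k$ the initial label $(c_k,r_k)$, where $r_k=c_k-\lceil\sum_{u\text{ in tier }0}\ell_{u,k}\rceil_\delta$. Pass it through the remaining EHSs by increasing tier, with small EHSs before large ones. A poll lowers $r$ by $\ell_{u,k}$. A scan lowers $r$ by $\sigma$ with probability $p_{u,k}/\sigma$, independently of the rest. However, a poll that meets $r<\ell_{u,k}$, or a scan that meets $r<\sigma$, is \emph{refused} and changes nothing.

Without refusals, the total decrement would have mean at most $r_k-2\ep+\delta$ and variance at most $2\sigma$. A refusal requires this total to exceed $r_k-\sigma$. By Chebyshev's inequality, this has probability at most $2\sigma/\ep^2\le\ep$.

Fix an EHS $u$ and a block of its tier. Let $\nu_k(\lambda)$ be the probability that $u$ meets $\lambda$ in slot $k$ and is not refused, so that $\sum_\lambda\nu_k(\lambda)\ge1-\ep$. In every cell of the block use the following histogram and booking, with sums over the slots of the block:
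\begin{equation}\label{book}
\begin{gathered}
h(\lambda)=\vartheta+\frac{1-\ep}D\sum_k\PP(u\text{ meets }\lambda\text{ in slot }k),\\
f(\lambda,\ell)=\frac{1-\ep}D\sum_{\text{polls with }\ell_{u,k}=\ell}\nu_k(\lambda),\qquad
y(\lambda)=\frac{1-\ep}D\sum_{\text{scans}}\nu_k(\lambda)p_{u,k}.
\end{gathered}
\end{equation}
This is a booking, since $f(\lambda,0)\ge\frac{1-\ep}D\sum_{\text{scans}}\nu_k(\lambda)\ge y(\lambda)/\sigma$. Its output is given by the first formula applied to the labels leaving $u$, so consecutive bookings fit together exactly. For $m\ge2$, the histogram entering tier $m$ in a block is the average of those leaving tier $m-1$ in its $N^2$ subframes. We give every cell of the block the uniform mixture of the plans built for these subframes. Note that the floor $\vartheta$ is added only once and persists through all tiers.

\emph{4) Tier $0$.} Fix a frame of tier $0$, and condition on $W$ and on the scenario up to its first slot. The initial labels and the sizes $\ell_{u,k}$ are then functions of the scenario history within the frame. Let each EHS of tier $0$ be silent during the warm-up. If it is then fully charged, it samples a private past of the original policy given the public data, and continues that policy with its real harvests and packets. Otherwise it stays silent. This defines a tight plan.

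With probability $1-o(1)$, each state $s$ occurs at least $\pi(s)\ep T_0/2$ times in the warm-up. On such paths the harvest has mean at least $\ep NB_u/2$, so the battery fills with probability $1-o(1)$. On every path, the credit of tier $0$ per slot of the frame is $O(R^*)$, by (\ref{energy}) and Prop.~\ref{prop:yard}. The plan therefore recovers the conditional expected credit up to $o(1)R^*$.

A block of tier $1$ contains $N^2$ such frames. The differences between their realized label frequencies and the histograms of their plans are bounded martingale differences. With probability $1-o(1)$, their average is at most $\vartheta$ in absolute value in every coordinate. In that case give each of these plans the weight $(1-\ep)/N^2$. What remains of the histogram entering tier $1$ is a nonnegative vector of mass $\ep$. We supply it with silent plans of constant label. In the other case we use silent plans only. The expected loss is again $o(1)R^*$.

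\emph{5) Atypical frames.} A frame of tier $m\ge1$ is \emph{typical} if each state $s$ occurs at most $(1+1/N)\pi(s)D$ times in each of its blocks. By Chebyshev's inequality and a union bound, it is atypical with probability $O(N^{1/\ep}/T_{m-1})$. The sum $\xi$ of these bounds over $m$ is $o(1)$. In an atypical frame, the EHSs of that tier keep their bookings but stay silent.

Let $P'_u$ be the part of $P_u$ that comes from atypical frames of the tier of $u$. Then $P'_u=O(\xi\beta_u)$ by (\ref{energy}), and $\sum_uP_u'\le2\xi$. By (\ref{jensen}) and Prop.~\ref{prop:yard}, the lost credit is at most $\xi\sum_ug_u(P'_u/\xi)=o(1)R^*$.

\emph{6) Large EHSs.} In a typical frame, after the warm-up, take $a(\lambda,\ell)=(1-e^{-\ell})f(\lambda,\ell)$ and $a(\lambda,0)=y(\lambda)$. Enlarge an interval of cells $\mathcal I$ to whole blocks and apply (\ref{energy}). Since $\beta_uD\le B_uN^{-2}$,
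\[
d\sum_{i\in\mathcal I}a^i\le(1-\ep)\big[B_u+(1+1/N)\beta_u(d|\mathcal I|+2D)\big]\le B_u+\beta_ud|\mathcal I| .
\]
By (\ref{jensen}), (\ref{book}) and $w_{u,k}\le g_u(p_{u,k})$, the value is at least $(1-\ep)^2$ times the credit per slot.

\emph{7) Small EHSs.} Put $x_-=N^{-3}/T_{m-1}$ and $x_+=1/T_{m-1}$. Appendix~C proves the following.

\begin{propos}\label{prop:small}
In a typical frame, a small EHS $u$ has a strategy that is covered by its own bookings (\ref{book}) and has the following property when evaluated on its own histograms. In each epoch, its expected earning is at least the credit after the warm-up, minus
\[
O(\ep)\,G_u(T^{(u)},t)+O(\ep)\,t\,\phi_u(x_-)+t\,[\phi_u(x_-)-\phi_u(x_+)],
\]
where $t$ is the sum of $p_{u,k}$ over the epoch after the warm-up.
\end{propos}

We may assume $P_u>0$. Since $P_u\le2\beta_u\le x_-$, the mean loss per slot is at most
\[
O(\ep)g_u(P_u)+P_u[\phi_u(x_-)-\phi_u(x_+)].
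\]
Different shifts make $T_{m-1}$ different powers of $N$, so the intervals $(x_-,x_+]$ cover each point at most three times. As $\phi_u$ is non-increasing, the brackets sum over the shifts to at most $3\phi_u(P_u)$. The expected loss is thus $O(\ep)g_u(P_u)$, and by (\ref{yard}) these losses total $O(\ep)R^*$.

\emph{8) Stages.} Every move of mass lowers $r$ by at least $\sigma$. So the bookings of one tier move a total mass of at most $IL/\sigma$ over the cells of a frame. Greedily group consecutive small EHSs so that each group is a single EHS or moves a total mass of at most $\ep\vartheta$. Two consecutive groups move more than $\ep\vartheta$, so there are at most $J$ groups.

Make each group a stage, whose booking is the sum of those of its members, placed on the histogram of its first member. This is a booking because that histogram is at least $\vartheta$. The histogram of any other member is at most $1+\ep$ times the first. Hence values fall by a factor of at most $1+\ep$, and (\ref{cover}) holds. Unused stages receive zero bookings.

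\emph{9) Checkpoints.} Let $\gamma=1/(\Gamma\vartheta)\le\zeta/4$. Round each histogram $h\ge\vartheta$ in a checkpoint position to a checkpoint $h'$, changing each entry by at most $1/\Gamma$. Then $h'\ge(1-\gamma)h$ and $\|h'-h\|_1\le\ep\gamma$. Multiply all bookings and rates by $1-\gamma$, and let each small EHS be silent, with no polls, with probability $\gamma$.

Every histogram remains at least $1-\gamma$ times its former value, so all bookings remain valid. Each mismatch at a checkpoint is at most $2\gamma+2\ep\gamma\le\zeta$. Each share is multiplied by at least $(1-\gamma)^2$. The plan of a uniformly chosen frame of tier $M$ is therefore tight, and has expected value at least $(1-O(\ep))R^*$.\hfill$\blacksquare$

\section*{Appendix C: Proof of Prop.~\ref{prop:small}}
The original policy may exploit the order of the slots within a block, whereas (\ref{book}) is the same in all its cells. We imitate the policy by spreading its first action in each block uniformly over the block, and carrying out the remaining actions immediately afterwards. Throughout, $\omega$ and an epoch are fixed, the index $u$ is dropped, and $T=T^{(u)}$. The harvest probabilities in a block total at most $(1+1/N)\beta D\le2B_0N^{-2}$.

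\emph{1) A reference process.} After the warm-up, the transmissions of the original policy are feasible for a battery that starts full. Let $x_k(b)$ be the conditional probability of a transmission in slot $k$, given that this battery has charge $b$. The \emph{reference process} starts full and uses the thresholds $x_k(b)$. By induction on $k$, its charge and action have the same joint law in each slot as under the original policy, as in \cite{DS}. Its credit is no smaller, because thresholds select the best packets.

It makes $t\le C_1\triangleq17B_0/\ep$ transmissions in expectation. From any time on, the conditional expected number of transmissions is also at most $C_1$. To a transmission in a scan slot $k$ we attach an independent label, with law $\nu_k/\sum_\lambda\nu_k(\lambda)\le\nu_k/(1-\ep)$.

A \emph{gain} is a harvest that is not lost to overflow. An \emph{event} is a transmission or a gain, and within a slot the transmission comes first. Since the battery starts full, there are no more gains than transmissions. So at most $2t$ events are expected.

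Given the charge at its start, a block is \emph{quiet} if it has no poll and contains an event with probability at most $N^{-1/2}$. Otherwise it is \emph{busy}. A \emph{rush} is a whole busy block, or the part of a quiet block after its first event. At most $2t/\sigma$ blocks have polls. In any other block, the conditional probability of a rush is at most $\sqrt N$ times that of an event. Hence
\begin{equation}\label{rush}
\E[\text{number of rushes}]\le2t/\sigma+2t\sqrt N\le3t\sqrt N .
\end{equation}

\emph{2) The strategy.} The strategy is silent during the warm-up. The number of quanta arriving then is binomial with mean at least $2B_0$, so the battery fills with probability at least $1-\ep$. If it does not, the strategy stays silent for the epoch. If it does, the strategy generates a copy of the reference process and imitates it until a \emph{failure}, after which it is silent for the epoch. Any gain during a rush is a failure.

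\emph{Imitating a rush.} The strategy samples the reference process privately, slot by slot. It imitates a scan transmission with label $\lambda$ by up to $\ep^{-2}$ scan cells with $q(\lambda)=\ep$, stopping when it transmits. This succeeds with probability at least $1-\ep$, and the copy continues in either case. It imitates a poll by a poll cell of type $(c_k,\ell_k)$ with the same threshold, and feeds the outcome to the copy.

Before a failure, a rush has at most $B_0$ transmissions. By (\ref{energy}), it has at most $2(B_0+1)/\sigma$ polls. The pattern places these polls in order, with $B_0\ep^{-2}$ scan cells before, between and after them, so it does not depend on private information. The imitation occupies at most $H=O_\ep(1)$ cells. Put $N'=N-H$. In a busy block the imitation starts at a cell chosen uniformly among the first $N'$, and this choice is part of the pattern if the block has polls. All other cells are scan cells.

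\emph{Imitating a quiet block.} Suppose that the first event is a transmission with label $\lambda$ with probability $q_\lambda$, and a gain with probability $q_+$. Let $\bar q\le N^{-1/2}$ be the total, and $\rho_i=1-(i-1)\bar q/N'$. In cell $i\le N'$, if no event has occurred yet, the strategy uses $q(\lambda)=q_\lambda/(N'\rho_i)$, and declares a gain with probability $q_+/(N'\rho_i)\le(1+o(1))\beta d$.

A quantum really arrives in the cell with probability at least $(1-o(1))\beta d$. So a fixed fraction $\kappa=1-o(1)$ of the declared gains can be triggered by real arrivals. The others are triggered by a private coin and count as failures. After the first event, the strategy samples its slot in the reference process conditionally on its type, and imitates the ensuing rush from the next cell on.

Up to the failure, the copy has the law of the reference process, whatever the pattern. In terms of that process, a gain which is the first event of a quiet block causes a failure independently with probability $1-\kappa$. The charge of the strategy is never below that of the copy. The constraint on polls holds because the mean threshold is at most $p_k=1-e^{-\ell_k}$.

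\emph{3) Coverage.} In each block, the starting cell is uniform on $N'$ values and independent of the sequence of actions that follows. By (\ref{book}), the probability of a scan transmission under $\lambda$ in a given cell is therefore at most
\[
\frac1{N'}\sum_{\text{scans}}\frac{\nu_k(\lambda)p_k}{1-\ep}=\frac{D\,y(\lambda)}{N'(1-\ep)^2}\le\frac{d\,y(\lambda)}{(1-\ep)^3}.
\]
Likewise, a poll $(c,\ell)$ has probability at most $d\sum_rf((c,r),\ell)/(1-\ep)^3$. We run the strategy with probability $(1-\ep)^3$, and otherwise use a silent pattern without polls. It is then covered.

\emph{4) Earnings.} The credit of the reference process is at most $G(T,t)$, so factors $1-O(\ep)$ cost $O(\ep)G(T,t)$. We split this credit into four parts.

\emph{After a failure.} By (\ref{rush}), a failure has probability
\[
\alpha\le(1-\kappa)t+6B_0tN^{-3/2}=o(1)\,t .
\]
In expectation, at most $\alpha T=o(1)T$ slots and $\alpha C_1=o(1)t$ transmissions follow it. By (\ref{jensen}), their credit is $o(1)G(T,t)$.

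\emph{Polls before a failure.} Their credit is earned in full.

\emph{First events of quiet blocks.} By (\ref{jensen}) and (\ref{book}), the credit under $\lambda$ is at most $e^{-c}G(Dh(\lambda)/(1-\ep)^2,q_\lambda)$. The strategy earns
\[
\sum_{i\le N'}\rho_i\,e^{-c}\,G\Big(dh(\lambda),\frac{q_\lambda}{N'\rho_i}\Big)\ge e^{-c}\,G\big((1-o(1))Dh(\lambda),q_\lambda\big),
\]
which is at least $1-O(\ep)$ times as much.

\emph{Scans in rushes before a failure.} Let $t'\le t$ be the expected sum of $\theta_k$ over these transmissions. For every threshold $x$ we have $\theta_kg(x)\le g(x_-)+\theta_kx\phi(x_-)$. By (\ref{rush}) and $Dx_-=1/N$, the credit is at most
\[
3t\sqrt N\,D\,g(x_-)+t'\phi(x_-)=(3tN^{-1/2}+t')\,\phi(x_-).
\]
A cell that imitates such a transmission transmits with probability $\ep$ and earns $\theta_k\ep\,\phi(\ep/(dh(\lambda)))$. The floor $h\ge\vartheta$ gives $\ep/(dh(\lambda))\le x_+$. So the strategy earns at least $(1-\ep)t'\phi(x_+)$.

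Adding the four losses proves the proposition.\hfill$\blacksquare$

\section*{Appendix D: Proof of Prop.~\ref{prop:dp}}
Here $N$ is fixed, so $T_0$, $I$ and $J$ are constants, and $\Gamma=O_\ep(M)$. Each $G_u$ is a minimum of linear functions, at most one more than the number of utility values. We replace the coefficients $e^{\ell-c}$ and $1-e^{-\ell}$ by rational lower bounds within a factor $1-\ep$. Plans found in this way remain valid. By thinning, the attainable value falls by a factor of at most $(1-\ep)^2$.

\emph{Tier $0$.} There are constantly many scenario histories and assignments of labels. Fix an assignment, and for one EHS fix its vector of sizes, indexed by the histories. Note that $B_u\le T_0$. For each history and charge, introduce the probability $\mu$ of that charge and the joint probability $z\le\mu$ of that charge and a transmission. The dynamics and the size constraints are linear in these variables. By Jensen's inequality the utility sent is at most $G_u(\mu,z)$, with equality for the threshold $z/\mu$. So the best policy solves a linear program, whose value is non-decreasing in the sizes.

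To allocate the sizes, use the geometric grid that starts at $\delta/(2U)$ and has ratio $1+\delta/(8L(2+\log_2U))$. Put the EHSs at the leaves of a balanced binary tree. At each vertex, store the best value for each grid vector of total sizes. Combine two children by adding their vectors and rounding up to the grid. For a tight plan, the rounded totals at the root are at most
\[
(c-r+\delta/2)e^{\delta/(8L)}\le c-r+\delta .
\]
Hence the best root entry satisfying this bound is a plan at least as good as any tight plan with the same labels. The tables have $(2+\log U)^{O_\ep(1)}$ entries, so $O_\ep(U^2)$ linear programs and arithmetic operations suffice.

\emph{Tier $m\ge1$.} Fix the checkpoints. The constraints on mixtures, bookings and rates are linear, and the values of large EHSs are concave and piecewise linear. A small EHS has constantly many patterns and charges. Introduce the joint probabilities of pattern and charge in each cell, and of pattern, charge and each kind of transmission. As above, the dynamics, the constraints on polls and (\ref{cover}) are linear. The best earning is a sum of terms $G_u$, and is attained by a strategy depending only on the pattern, the cell and the charge. Step 2) is therefore a linear program.

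The histogram of a plan is determined by its checkpoints, or by its labels and initial state in tier $0$. By induction, for every tight plan of tier $m$, the list $\mathcal P_m$ contains a plan with the same histogram and at least $(1-\ep)^2$ times its value.

Each list has at most $(M+1)^{O_\ep(1)}$ members. Values from earlier tiers enter the programs only through the objectives, so all values have a common denominator of $(M+1)^{O_\ep(1)}n^{O(1)}$ bits. Here the exponent of $n$ is absolute. Since $M=O(1+\log\tau_{\max})$, the time bound follows.\hfill$\blacksquare$

\section*{Appendix E: Proof of Theorem~\ref{thm:hard}}
The following problem is NP-complete even when its input is written in unary \cite{Mok}, \cite[Theorem~20]{KS}: given positive integers $t_1,\dots,t_n$, are there pairwise disjoint residue classes with these moduli?

Let $T=\max_ut_u$, $a=1/(1-\ln2)$ and $b_u=(\ln2)/t_u$. Take one scenario state and unit batteries. EHS $0$ has $\beta_0=1$ and utility $1$. EHS $u\ge1$ has $\beta_u=1-e^{-b_u}$ and utility $2a$. Put $\bar R=1+a\sum_ub_u$. Sums over $u$ exclude EHS $0$.

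If disjoint classes exist, let each EHS transmit in its class whenever it is charged, and give the other slots to EHS $0$. EHS $u$ is charged in its slots with probability $1/2$. The network utility is $1+\sum_u(a-1)/t_u=\bar R$.

Conversely, let $\eta=c_1/(nT^3)$ for a sufficiently small absolute constant $c_1$, and suppose that $R^*\ge\bar R-\eta^3$. We show that disjoint classes exist. Fix a policy, a very large $K$ and a value of $W$ for which the average utility over $K$ slots is at least $\bar R-2\eta^3$.

\emph{1) Two nonnegative slacks.} For $u\ge1$, let $\nu_{u,k}>0$ be the probability of an empty battery, and let $\ell_{u,k}=-\ln(1-p_{u,k})$. Then $\nu_{u,0}=1$ and $\nu_{u,k+1}=(\nu_{u,k}+p_{u,k})e^{-b_u}$. Dropping the indices on the right,
\begin{equation}\label{slack}
\Delta_{u,k}\triangleq\ln\frac{\nu_{u,k+1}}{\nu_{u,k}}+b_u-\ell_{u,k}=\ln\Big(1+\frac{p(1-\nu-p)}\nu\Big)\ge\frac{p(1-\nu-p)}2\ge0 .
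\end{equation}
Writing $\langle\cdot\rangle$ for time averages, telescoping gives $\langle\ell_u\rangle+\langle\Delta_u\rangle\le b_u$.

Let $Z_k=\sum_u\ell_{u,k}$, and let $C_k$ be the probability that at least two of the EHSs $1,\dots,n$ transmit. The expected utility of slot $k$ is linear in $p_{0,k}$, so it is at most $\max\{e^{-Z_k},\,2a(1-e^{-Z_k}-C_k)\}$. Write this utility as $1+aZ_k-s_k$. Then
\begin{equation}\label{slack2}
s_k\ge\min\{aZ_k,\ \psi(Z_k)+2aC_k\},\qquad\psi(z)=1+az-2a(1-e^{-z}).
\end{equation}
We have $\psi''>0$ and $\psi(\ln2)=\psi'(\ln2)=0$, so $s_k\ge0$. By assumption, $\langle s\rangle+a\sum_u(b_u-\langle\ell_u\rangle)\le2\eta^3$. As $a>2$,
\[
\langle s\rangle\le2\eta^3,\qquad\sum_u\langle\Delta_u\rangle\le\eta^3,\qquad\langle\ell_u\rangle\ge b_u-\eta^3 .
\]

\emph{2) Good slots.} Call slot $k$ \emph{good} if $s_k+\sum_u\Delta_{u,k}\le\eta^2$. At most $3\eta K$ slots are not good. By (\ref{slack2}), in a good slot either $Z_k\le\eta^2$, or $Z_k=\ln2+O(\eta)$ and $C_k\le\eta^2$. In the second case, let $u$ have the largest $\ell_{u,k}$, and say that $u$ is \emph{served}. Since
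\[
C_k\ge e^{-Z_k}\sum_{i<j}\ell_{i,k}\ell_{j,k}\ge\tfrac12e^{-Z_k}Z_k(Z_k-\ell_{u,k}),
\]
we get $p_{u,k}=1/2+O(\eta)$, and the other $\ell_{i,k}$ total $O(\eta^2)$. By (\ref{slack}), also $\nu_{u,k}+p_{u,k}=1-O(\eta^2)$.

Suppose that consecutive services of $u$ occur at $k$ and $k+t$, with only good slots in between. The recursion for $\nu$ gives $\nu_{u,k+t}=2^{-t/t_u}+O(\eta^2T)$. This must equal $1/2+O(\eta)$. If $t\ne t_u$, then $|2^{-t/t_u}-1/2|$ is at least a constant times $1/T$. Hence $t=t_u$.

\emph{3) A periodic window.} The utility of a slot is at most $2a$, so $Z_k\le2+s_k/a$. Slots that are not good thus contribute $O(\eta)$ to $\langle\ell_u\rangle$, and $u$ is served at least $K(1/t_u-O(\eta))$ times. At most $3\eta K$ of the gaps between its services contain a slot that is not good. So gaps of length exactly $t_u$ cover all but $O(\eta T)K$ slots.

By the choice of $\eta$, some window of $T^2$ consecutive slots is covered by such gaps for every $u$. In this window, the services of $u$ are exactly the slots of one residue class modulo $t_u$. Two intersecting classes would meet in the window, but no slot serves two EHSs. So the classes are pairwise disjoint.

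Finally, round $2a$ and each $\beta_u$ down to a multiple of $c_2\eta^3/n$, for a small rational constant $c_2$. This cannot increase $R^*$, since harvests may be ignored, and it costs the periodic policy at most $\eta^3/2$. All numbers are now polynomially bounded. The two cases differ by at least $\eta^3/2$, while $\bar R=O(n)$. Both claims follow.\hfill$\blacksquare$

\end{document}
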